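\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Two-species annihilation from locally neutral initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles of types $A$ and $B$ walk independently on $\Z^d$, $d\ge2$, and opposite types annihilate on contact. When the particles are placed independently and $d\le 3$, the two types segregate and the density decays slowly. Physicists have long predicted that the slowdown disappears if the initial state is locally neutral, for example if the particles are created in nearby $A$--$B$ pairs. We prove this prediction. For equal jump rates, the density has exact order $(\log t)/t$ when $d=2$ and $1/t$ when $d\ge3$. For arbitrary positive jump rates, where the charge no longer evolves linearly, we obtain the same decay up to a power of $\log t$. More generally, if the heat flow of the initial charge decays with exponent $\theta$, then the density decays with exponent $\min(\theta,1)$.
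\end{abstract}

\section{Introduction}

We study the reaction $A+B\to\emptyset$ on $\Z^d$ with $d\ge2$. The $A$-particles perform continuous-time simple random walks at rate $\lambda_A>0$, and the $B$-particles do so at rate $\lambda_B>0$. An $A$ and a $B$ that arrive at the same site both vanish, and particles of the same type ignore each other. Let $\zeta_t(x)$ be the \emph{charge} at $x$, that is, the number of $A$-particles there minus the number of $B$-particles. The law of $\zeta_0$ is always translation invariant. The quantity of interest is the density $\rho_t=\E|\zeta_t(0)|$.

If every collision were fatal regardless of type, the density would have order
\[
\beta(t)=\frac{g(t)}t,\qquad g(t)=\begin{cases}\log(2+t),&d=2,\\ 1,&d\ge3,\end{cases}
\]
by results of Bramson and Griffeath \cite{BG} and Arratia \cite{Arratia}. Ovchinnikov and Zeldovich \cite{OZ} and Toussaint and Wilczek \cite{TW} observed that two species can react much more slowly. With independent placements, a cube of side $r$ carries a net charge of order $r^{d/2}$. Annihilation conserves this charge, and diffusion needs time $r^2$ to disperse it. Bramson and Lebowitz \cite{BL91} made this rigorous for $\lambda_A=\lambda_B$ and balanced Poisson initial conditions. They showed that $\rho_t\asymp t^{-\min(d/4,1)}$, and later described the single-type domains that form when $d\le3$ \cite{BL01}.

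In many applications, however, the two types are created together. This is so for electrons and holes, for vacancies and interstitials, and for the monopoles and antimonopoles considered in \cite{TW}. The charge in a cube is then a surface effect, of order $r^{(d-1)/2}$. The same reasoning now gives $t^{-(d+2)/4}$ in place of $t^{-d/4}$, which is at most $\beta(t)$ for $d\ge 2$. One therefore expects the two-species system to decay at the single-species rate, so that the critical dimension drops from four to two. This expectation goes back to \cite{TW} and was developed for pair-correlated states in \cite{LWK,LRS}. We know of no proof of it, even for equal rates.

Unequal rates raise a further difficulty. The drift of the charge is then the Laplacian of $\lambda_A\zeta^+-\lambda_B\zeta^-$, so fluctuations in the total number of particles produce fluctuations in the charge. It is not clear that neutrality persists. Indeed, the corresponding continuum equation is a form of Barenblatt's equation of elastoplastic filtration, whose decay exponents are known to depend on the ratio of the two coefficients \cite{KPV}. The rigorous results that we know for general positive rates assume independent placements. Cabezas, Rolla and Sidoravicius \cite{CRS} proved that $\rho_t\ge c/t$. Johnson, Junge, Lyu and Sivakoff \cite{JJLS} showed that the initial surplus forces $\rho_t\ge c(t\log t)^{-d/4}$ when $d\le3$.

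We prove the prediction up to constants for equal rates, and up to logarithmic factors for all positive rates. We do not remove those factors, and we do not treat $d=1$ or an immobile species.

\subsection{Statement of results}

Let $P_t$ be the semigroup of the rate-one simple random walk. We measure the neutrality of the initial state by
\[
\sigma_t=\E|P_t\zeta_0(0)|.
\]
Throughout we assume $0<\rho_0<\infty$. Our first result needs no independence or mixing.

\begin{theorem}\label{thm:equal}
Let $\lambda_A=\lambda_B=1$. Let $s$ be a nonincreasing function on $[1,\infty)$ such that $ts(t)$ is nondecreasing and $s(t)\ge\sigma_t+\beta(t)$. Then
\[
\sigma_t\le\rho_t\le Cs(t)\qquad\text{for all }t\ge1.
\]
\end{theorem}

For general rates we assume a tail bound. For $\theta>0$, say that $\zeta_0$ is \emph{$\theta$-neutral} if there are $c_0,C_0>0$ such that $|\zeta_0(0)|\le C_0$ a.s.\ and
\begin{equation}\label{eq:neutral}
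\P\big(|P_u\zeta_0(0)|>yu^{-\theta}\big)\le C_0\exp(-y^{c_0})\qquad\text{for all }u\ge1,\ y\ge0.
\end{equation}

\begin{theorem}\label{thm:unequal}
Let $\lambda_A,\lambda_B>0$. If $\zeta_0$ is $\theta$-neutral, then for all large $t$,
\[
\rho_t\le t^{-\min(\theta,1)}(\log t)^C .
\]
\end{theorem}

The next result shows that the exponents in both theorems are sharp.

\begin{theorem}\label{thm:lower}
Let $\lambda_A,\lambda_B>0$.
\begin{enumerate}
\item[(a)] For every translation invariant initial law, $\rho_t\ge c\beta(t)$ for all large $t$.
\item[(b)] If $\zeta_0$ is $\theta$-neutral with $\theta<1$ and $\sigma_t\ge ct^{-\theta}$ for large $t$, then $\rho_t\ge t^{-\theta}(\log t)^{-C}$ for all large $t$.
\end{enumerate}
\end{theorem}

We apply these results to two standard initial states. To form \emph{geminate pairs}, select each site $x$ independently with probability $p\in(0,1)$. For each selected $x$, put an $A$-particle at $x$ and a $B$-particle at $x+e_x$, where the $e_x$ are i.i.d.\ in a finite subset of $\Z^d\setminus\{0\}$. A \emph{neutral crystal} is a nonzero periodic configuration with no net charge per period, shifted by a uniformly random vector. The checkerboard is an example.

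\begin{corollary}\label{cor:main}
Start from geminate pairs or from a neutral crystal. For all $\lambda_A,\lambda_B>0$ and all large $t$,
\[
c\beta(t)\le\rho_t\le \frac{(\log t)^C}{t}.
\]
If $\lambda_A=\lambda_B$, then $\rho_t\asymp\beta(t)$.
\end{corollary}

For equal rates, Theorems \ref{thm:equal} and \ref{thm:lower}(a) also give $\rho_t\asymp\beta(t)$ whenever $\zeta_0$ is centered and has spectral density at most $C|k|^{\gamma}$ with $d+\gamma\ge4$, since then $\sigma_t\le Ct^{-(d+\gamma)/4}$.

\subsection{Definitions and notation}

We use the construction of \cite[Section 2]{CRS}. Each particle has an independent random walk, called its \emph{putative trajectory}, and follows it until it is annihilated. By \cite[Lemma 1]{CRS}, the construction is well defined and translation covariant when $\sup_x\E|\zeta_0(x)|<\infty$. The process is the limit of the systems started from the restrictions of $\zeta_0$ to large cubes. Let $\F_t$ be its history up to time $t$. Given $\F_t$, the remaining putative trajectories of the living particles are independent random walks. By translation invariance, $\rho_t-\rho_{t+u}$ is the expected number of particles that are at the origin at time $t$ and die by time $t+u$. In particular, $\rho_t$ is nonincreasing.

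Write $a_t=\zeta_t^+$, $b_t=\zeta_t^-$, $V_t=\int_0^t\rho_s\,ds$, and
\[
\Phi(q)=\lambda_Aq^+-\lambda_Bq^-.
\]
For $f\colon\Z^d\to\mathbb R$, set
\[
\Delta f(x)=\frac1{2d}\sum_{y\sim x}\big(f(y)-f(x)\big),\qquad
\Gamma f(x)=\frac1{2d}\sum_{y\sim x}\big(f(y)-f(x)\big)^2,
\]
and let $\|\nabla f\|_\infty=\sup_{x\sim y}|f(x)-f(y)|$. With $\langle f,h\rangle=\sum_xf(x)h(x)$, we have $\sum_x\Gamma f(x)=2\langle f,-\Delta f\rangle$. The kernel of $P_t=e^{t\Delta}$ is $p_t$. We write $f(Q)=\sum_{x\in Q}f(x)$, and $|x|$ for the supremum norm of $x$. A cube of side $r$ has $r^d$ sites.

Positive constants $c,C$ may depend on $d$, the jump rates and the law of $\zeta_0$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.

\subsection{Overview of proofs}

\paragraph{Theorem \ref{thm:equal}, equal rates.}
A cube holding many particles either has a large net charge or holds many particles of both types. The net charge is the heat flow of $\zeta_0$ plus a martingale, whose variance is controlled by the density itself. If both types are plentiful, a fixed fraction of the minority soon dies. This dichotomy also underlies the upper bounds of \cite{BL91}.

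\paragraph{Theorem \ref{thm:unequal}, unequal rates.}
We give up on following the charge and follow a potential for it, namely the signed occupation time
\[
U_t=\int_0^t\Phi(\zeta_s)\,ds.
\]
It plays the role of the odometer of a sandpile \cite{LP}. Add to $U$ a potential for the initial charge and the noise, and smooth the sum. The resulting function $v$ satisfies $\partial_tv=\Phi(\Delta v)$, up to an error supported mostly where the two types coexist. This equation has a maximum principle for any ratio of the rates, so $v$ stays about as small as it was initially. The error is small only on average, and we control its effect with an $L^2$ estimate of the kind used by Pierre and Schmitt \cite{PS}. Finally, because the rates differ, a bound on $U$ yields a bound on the occupation time of each species. This closes an induction over dyadic times.

\paragraph{Theorem \ref{thm:lower}, lower bounds.}
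Following \cite{BL91,CRS}, we couple two copies of the system and track their differences with tracers. Those papers make the copies differ by resampling the initial state, which requires independence. We instead reverse a sparse set of jumps. Part (b) is a version of the surplus argument of \cite{BL91,JJLS}.

\subsection{Organization}

Section \ref{sec:lemmas} states four lemmas, and Section \ref{sec:lemmaproofs} proves them. Section \ref{sec:main} proves the main results. The appendix lists the heat kernel bounds that we use.

\section{Key lemmas}\label{sec:lemmas}

The lemmas are used as follows.
\begin{itemize}
\item Lemma \ref{lem:mart} separates the drift of the charge from its noise. It enters all three theorems.
\item Lemma \ref{lem:free} bounds particle counts by ignoring annihilation. It is used for Theorem \ref{thm:unequal}.
\item Lemma \ref{lem:coexist} says that the two types cannot coexist for long. It is used for both upper bounds.
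\item Lemma \ref{lem:max} is a deterministic maximum principle that tolerates errors that are small on average. It is used for Theorem \ref{thm:unequal}.
\end{itemize}

\begin{lemma}\label{lem:mart}
Let $f_s(x)$ be continuously differentiable in $s\in[0,t]$, with $|f_s|+|\partial_sf_s|$ bounded by a summable function of $x$. Then
\[
M^f_u=\langle f_u,\zeta_u\rangle-\langle f_0,\zeta_0\rangle-\int_0^u\big(\langle\partial_sf_s,\zeta_s\rangle+\langle\Delta f_s,\Phi(\zeta_s)\rangle\big)\,ds
\]
is a square integrable martingale. Its jumps are at most $J=\sup_s\|\nabla f_s\|_\infty$, and its predictable quadratic variation is
\[
\langle M^f\rangle_u=\int_0^u\langle\lambda_Aa_s+\lambda_Bb_s,\Gamma f_s\rangle\,ds .
\]
For all $w,y>0$,
\begin{equation}\label{eq:freedman}
\P\Big(\sup_{u\le t}|M^f_u|\ge y\sqrt w+y^2J,\ \langle M^f\rangle_t\le w\Big)\le2e^{-y^2/4}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:free}
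Consider the putative trajectories of the particles alive at time $s$.
\begin{enumerate}
\item[(a)] Let $N$ count those whose restriction to $[s,\infty)$ lies in a given measurable set of paths, and let $\mu=\E[N\mid\F_s]$ be finite. Then $\E e^{N-2\mu}\le1$.
\item[(b)] Let $O$ be the total time that they spend at a given site during a given subinterval of $[s,s+T]$, and let $\mu=\E[O\mid\F_s]$. Then $\E\exp\big(c(O-2\mu)/g(T)\big)\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:coexist}
Let $Q$ be a cube of side $r$, and let $k=\min(a_s(Q),b_s(Q))$. Let $N$ be the number of particles that are in $Q$ at time $s$ and die by time $s+r^2$. Then, for some $c\in(0,1]$,
\[
\E[N\mid\F_s]\ge c\big(k-r^d\beta(r^2)\big).
\]
\end{lemma}

\begin{lemma}\label{lem:max}
Let $t,L,K\ge1$ and $0<\lambda\le1$. Suppose that $v$ is bounded on $[t,2t]\times\Z^d$ and solves
\[
\partial_sv=\alpha\Delta v+E,
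\]
where $\alpha(s,x)\in[\lambda,1]$ is measurable. Assume that $|v_t|\le m$, that $|\Delta v|+|E|\le D$, and that
\[
\int_t^{2t}\sum_{x\in\Lambda}|E_s(x)|\,ds\le \frac{Dt|\Lambda|}K
\]
for every cube $\Lambda$ of side $\lceil\sqrt t\rceil$. Then, with $C$ depending only on $d$ and $\lambda$,
\[
|v_s|\le m+CtD\big(L^{-2}+L^dK^{-1/2}\big)\qquad\text{for all }s\in[t,2t].
\]
\end{lemma}

\section{Proofs of key lemmas}\label{sec:lemmaproofs}

\begin{proof}[Proof of Lemma \ref{lem:mart}]
Annihilation does not change the charge. An $A$-particle jumping from $x$ to $y$ changes $\langle f,\zeta\rangle$ by $f(y)-f(x)$, and a $B$-particle changes it by the opposite amount. For finitely many particles, the martingale property and the quadratic variation follow from Dynkin's formula. They pass to the infinite system because $\rho_s\le\rho_0$ and $f$ is summable.

Freedman's inequality in continuous time \cite[Lemma 2.1]{vdG} states that a martingale with jumps at most $J$ exceeds $z$, while its predictable quadratic variation is at most $w$, with probability at most $\exp(-z^2/(2w+2Jz))$. Taking $z=y\sqrt w+y^2J$ gives \eqref{eq:freedman}.
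\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
Given $\F_s$, the count $N$ is a sum of independent indicators, so $\E[e^N\mid\F_s]\le e^{(e-1)\mu}$. This proves (a).

For (b), let $O_i$ be the contribution of one trajectory and $\mu_i$ its conditional mean. The Markov property and \eqref{eq:K4} give $\E[O_i^n\mid\F_s]\le n!\,\mu_i(Cg(T))^{n-1}$. For $\gamma=1/(2Cg(T))$, we obtain $\E[e^{\gamma O_i}\mid\F_s]\le1+2\gamma\mu_i$. Now multiply over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coexist}]
Condition on $\F_s$, assume $k\ge1$, and measure time from $s$. Choose $k$ particles of each type in $Q$, with putative trajectories $X_i$ and $Y_j$. Put
\[
L_{ij}=\int_{r^2/2}^{r^2}\one\{X_i(u)=Y_j(u)\}\,du,\qquad q=r^{2-d},\qquad g=g(r^2).
\]
Applying \eqref{eq:K2} to $X_i-Y_j$ gives $\E L_{ij}\ge cq$. By \eqref{eq:K1}, both $\E[L_{ij}\mid X_i]$ and $\E[L_{ij}\mid Y_j]$ are at most $Cq$. The Markov property and \eqref{eq:K4} give $\E L_{ij}^2\le Cqg$.

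For each chosen particle $v$, let $S_v$ be the sum of the $k$ variables $L_{ij}$ that involve $v$. These are conditionally independent given the trajectory of $v$, so $\E S_v^2\le C(kqg+k^2q^2)$. Let $\mathcal D$ be the set of chosen particles that die by time $r^2$. If $L_{ij}>0$, then at least one of the two particles belongs to $\mathcal D$. Hence $\sum_{i,j}L_{ij}\le\sum_{v\in\mathcal D}S_v$, and the Cauchy--Schwarz inequality gives
\[
\E|\mathcal D|\ge\frac{\big(\sum_{i,j}\E L_{ij}\big)^2}{\sum_v\E S_v^2}\ge\frac{ck^2}{k+g/q}\ge c(k-g/q).
\]
Finally, $g/q=r^d\beta(r^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Fix a site $x_0$, and let $E'=E\,\one\{|x-x_0|\le2L\sqrt t\}$. Let $z$ solve $\partial_sz=\alpha\Delta z+E'$ with $z_t=0$. Then
\[
\frac{d}{ds}\langle z,-\Delta z\rangle=-2\langle\Delta z,\alpha\Delta z+E'\rangle\le-\lambda\|\Delta z\|_2^2+\lambda^{-1}\|E'\|_2^2.
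\]
Therefore $\int\|\Delta z\|_2^2\,ds\le\lambda^{-2}\int\|E'\|_2^2\,ds$. Since $z_s=\int_t^s(\alpha\Delta z+E')$ and $|E'|\le D$,
\begin{equation}\label{eq:z}
\|z_s\|_2^2\lesssim t\int_t^{2t}\|E'\|_2^2\,ds\lesssim (tD)^2L^dt^{d/2}K^{-1}.
\end{equation}

The difference $y=v-z$ solves $\partial_sy=\alpha\Delta y+E-E'$ with $|y_t|\le m$. By Duhamel's formula, $y_s(x)$ is the expectation of $y_t$ at the endpoint of a walk, plus the expected integral of $E-E'$ along that walk. The walk starts at $x$, runs backward in time, and jumps to a uniform neighbor at rate $\alpha\le1$. By the exponential martingale with parameter $t^{-1/2}$, it travels distance $L\sqrt t$ in time $t$ with probability at most $Ce^{-L}$. Thus $|y_s|\le m+tD$ at all sites, and $|y_s|\le m+CtDe^{-L}$ within distance $L\sqrt t$ of $x_0$.

Let $u=t/L^2$. The kernel $p_u$ has mass at most $Ce^{-L}$ beyond distance $L\sqrt t$, and $\|p_u\|_2\lesssim u^{-d/4}$. Using \eqref{eq:z},
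\[
|P_uv_s(x_0)|\le m+CtDe^{-L}+\|p_u\|_2\|z_s\|_2\le m+CtD\big(e^{-L}+L^dK^{-1/2}\big).
\]
The lemma follows because $|P_uv_s-v_s|\le u\|\Delta v_s\|_\infty\le tD/L^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{An upper bound for equal rates}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Here $\Phi(q)=q$. Let $Q$ be a cube of side $r$. Lemma \ref{lem:mart} with $f_u=P_{t-u}\one_Q$ gives
\[
\zeta_t(Q)=(P_t\zeta_0)(Q)+M^f_t.
\]
Taking $r=1$ and conditioning on $\zeta_0$ shows that $\sigma_t\le\rho_t$.

For general $r$, we have $\int_0^\infty\sum_x\Gamma(P_u\one_Q)(x)\,du=r^d$. Also $\sum_x\Gamma(P_u\one_Q)(x)\lesssim r^{2d}u^{-1-d/2}$ by \eqref{eq:K3}. Splitting the quadratic variation at time $t/2$ gives
\[
\E(M_t^f)^2\le r^d\rho_{t/2}+Cr^{2d}t^{-1-d/2}V_t .
\]
Now $2\min(a_t(Q),b_t(Q))=|\zeta_t|(Q)-|\zeta_t(Q)|$. Lemma \ref{lem:coexist} and translation invariance therefore give a constant $c_1\in(0,1)$ such that
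\begin{equation}\label{eq:rec}
\rho_{t+r^2}\le(1-c_1)\rho_t+\sigma_t+\big(\rho_{t/2}r^{-d}\big)^{1/2}+C\big(t^{-1-d/2}V_t\big)^{1/2}+C\beta(r^2).
\end{equation}

Fix an integer $n$ with $(1-c_1)^n\le1/4$. For $T\ge1$, let
\[
R=\sup_{1\le u\le T}\rho_u/s(u)<\infty.
\]
Take $8n\le t\le T$ and $r=\lfloor(t/2n)^{1/2}\rfloor$, so that $r^2\asymp t$. The assumptions on $s$ give $s(u)\le4s(t)$ for $u\in[t/4,t]$, and $V_t\le\rho_0+Rts(t)\log t$. Since $d\ge2$, we also have $t^{-d/2}\log t\lesssim\beta(t)\le s(t)$. It follows that, at any time in $[t/2,t]$, the last four terms of \eqref{eq:rec} sum to at most $C(1+\sqrt R)s(t)$.

Apply \eqref{eq:rec} $n$ times starting from time $t/2$, and use $\rho_{t/2}\le2Rs(t)$. This gives
\[
\rho_t\le\rho_{t/2+nr^2}\le\tfrac12Rs(t)+C(1+\sqrt R)s(t).
\]
For $t\le8n$, the ratio $\rho_t/s(t)$ is bounded. Hence $R\le R/2+C(1+\sqrt R)$, and $R$ is bounded independently of $T$.
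\end{proof}

\subsection{An upper bound for unequal rates}

\begin{proof}[Proof of Theorem \ref{thm:unequal}]
We may assume $\theta\le1$. By \eqref{eq:neutral}, $\sigma_t\lesssim t^{-\theta}$, so the case of equal rates follows from Theorem \ref{thm:equal}. Exchanging the types and rescaling time, we may assume $\lambda_A=1$ and $\lambda_B=\lambda\in(0,1)$.

Fix a large $T$, and set
\[
L=\log T,\qquad K=L^{2d+4},\qquad\Theta=K^7L^{4/c_0}T^{1-\theta}.
\]
No constant below depends on $T$. Let $\mathsf C(t)$ be the statement that, at time $t$, each cube of side $\lceil\sqrt t\rceil$ holds at most $\Theta t^{d/2-1}$ particles. We will prove $\mathsf C(t)$ with high probability at the times $t_j=2^jK^2\le T$.

\medskip\noindent\emph{Conventions.}
Call an event \emph{likely} if it fails with probability $O(e^{-cL^4})$. We intersect at most $T^C$ likely events, and we work on their intersection, which is again likely.

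By Lemma \ref{lem:free}(a), it is likely that at most $C(T+|x|)$ particles visit each site $x$ before time $T$. All fields defined below are then bounded by $T^C(1+|x|)$. Every kernel that we use is bounded by $T^Ce^{-|x|/T}$. So the sites at distance more than $T^2$ contribute less than $e^{-T/2}$ to any convolution, and we absorb such terms in the constants.

Accordingly, all statements about sites and cubes refer to the region $[-R,R]^d$. Initially $R=T^3$, and $R$ decreases by $O(T^2)$ at each step. There are $O(L)$ steps, so $R\ge T^3/2$ at the end.

\medskip\noindent\emph{The induction.}
Let $U_s=\int_0^s\Phi(\zeta_u)\,du$. For $t=t_j$, put
\[
I=[t,2t],\qquad D=\Theta/t,\qquad \ell=\lceil\sqrt t/K\rceil,\qquad\tau=\ell^2 .
\]
We prove the following by induction on $j$, for suitable constants $C_1$ and $C_2$.
\begin{enumerate}
\item[(i)] $\mathsf C(t/2)$ and $\mathsf C(t)$ hold.
\item[(ii)] $\int_0^t|\zeta_s(x)|\,ds\le C_1(j+1)\Theta$ at each site $x$.
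\item[(iii)] $|P_\tau U_s|\le C_2(j+1)\Theta/L^2$ for all $s\le t$.
\end{enumerate}
Since $\zeta_0$ is bounded, Lemma \ref{lem:free} makes two bounds likely. At times $t\in\{K^2/2,K^2\}$, each cube of side $\lceil\sqrt t\rceil$ holds $O(t^{d/2}+L^4)$ particles. Up to time $K^2$, each site has occupation time $O(K^2+L^5)$. As $\Theta\ge K^7$, this gives the case $j=0$. Now assume (i)--(iii) at $t=t_j\le T/2$.

\medskip\noindent\emph{Step 1: upper bounds on particle counts.}
Consider the putative trajectories of the particles alive at time $t/2$. By $\mathsf C(t/2)$ and \eqref{eq:K1}, the conditional mean number of them at any given site, at any given time in $[t,Ct]$, is $O(D)$.

Suppose a trajectory visits a cube of side $r$ during an interval of length $r^2$. With probability at least $c$, it is within distance $r$ of that cube at the end of the interval. So the conditional mean number of such visitors is $O(Dr^d)$. Moreover $D\ell^d\ge D\ell^2\ge\Theta/K^2\ge L^4$. By Lemma \ref{lem:free}, the following statements are likely:
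\begin{align}
&\text{at all times in $I$, each cube of side $\ell$ holds $O(D\ell^d)$ particles;}\label{eq:small}\\
&\text{during $I$, each cube of side $3\lceil\sqrt t\rceil$ is visited by at most $N_*=CDt^{d/2}$ particles;}\label{eq:big}\\
&\textstyle\int_I|\zeta_s(x)|\,ds\lesssim\Theta\text{ at each site $x$.}\label{eq:occ}
\end{align}
The last of these advances (ii). Writing $\bar a_s=P_\tau a_s$ and $\bar b_s=P_\tau b_s$, we get from \eqref{eq:small} and \eqref{eq:K1} that
\begin{equation}\label{eq:supab}
\bar a_s+\bar b_s\lesssim D\qquad(s\in I).
\end{equation}

\medskip\noindent\emph{Step 2: an equation for the potential.}
Let $M_s=\zeta_s-\zeta_0-\Delta U_s$. For summable $f$, the process $\langle f,M_s\rangle$ is the martingale $M^f_s$ of Lemma \ref{lem:mart}. Let $G=\int_0^Tp_u\,du$, and define
\[
H_s=-G*(\zeta_0+M_s),\qquad e_s=P_T(\zeta_0+M_s).
\]
Since $\Delta G=p_T-\delta_0$,
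\begin{equation}\label{eq:potential}
\zeta_s=\Delta(U_s+H_s)+e_s .
\end{equation}

By \eqref{eq:neutral}, it is likely that $|P_u\zeta_0|\le L^{4/c_0}u^{-\theta}$ at all dyadic $u\in[1,T]$. The semigroup property extends this to all $u\in[1,T]$, up to a factor $2$. Hence
\[
|G*\zeta_0|+T|P_T\zeta_0|\lesssim L^{1+4/c_0}T^{1-\theta}.
\]
Next, $\sum_x\Gamma G(x)\le2G(0)\lesssim L$ and $\|\nabla G\|_\infty\lesssim1$. For $u\ge1$, \eqref{eq:K3} and $d\ge2$ give $\sum_x\Gamma p_u(x)\lesssim u^{-2}$ and $\|\nabla p_u\|_\infty\lesssim u^{-1}$. Each site has occupation time $O(L\Theta)$ up to time $2t$, of which $O(\Theta)$ falls in $I$. Thus \eqref{eq:freedman} with $y=L^2$ makes it likely that
\[
|G*M_s|+T|P_TM_s|\lesssim L^3\Theta^{1/2}\quad(s\le2t),\qquad
|P_\tau(M_s-M_t)|\lesssim L^2\Theta^{1/2}/\tau\quad(s\in I).
\]
By the choice of $\Theta$, and since $\tau\ge t/K^2$, we conclude that
\begin{equation}\label{eq:noise}
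|H_s|+T|e_s|\lesssim\Theta/K\quad(s\le2t),\qquad|P_\tau(M_s-M_t)|\lesssim D/K\quad(s\in I).
\end{equation}

For $s\in I$, define
\[
v_s=P_\tau(U_s+H_t),
\]
where $H$ is frozen at time $t$. Then $\Delta v_s=\bar a_s-\bar b_s-P_\tau(M_s-M_t+e_t)$, and
\[
\partial_sv_s=\bar a_s-\lambda\bar b_s=\Phi(\bar a_s-\bar b_s)+(1-\lambda)\min(\bar a_s,\bar b_s).
\]
The function $\Phi$ is $1$-Lipschitz, and $\Phi(\Delta v)=\alpha\Delta v$ with $\alpha\in\{\lambda,1\}$. By \eqref{eq:supab} and \eqref{eq:noise},
\begin{equation}\label{eq:pde}
\partial_sv=\alpha\Delta v+E,\qquad|E|\le\min(\bar a,\bar b)+CD/K,\qquad|\Delta v|+|E|\lesssim D .
\end{equation}

\medskip\noindent\emph{Step 3: the error is small on average.}
Let $Q_x$ be the cube of side $r=2\lceil L\rceil\ell+1$ centered at $x$, and let $k_s(x)=\min(a_s(Q_x),b_s(Q_x))$. By \eqref{eq:K1} and \eqref{eq:small},
\begin{equation}\label{eq:min}
\min(\bar a_s,\bar b_s)(x)\lesssim L^dr^{-d}k_s(x)+De^{-L/2}.
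\end{equation}
Fix a cube $\Lambda$ of side $\lceil\sqrt t\rceil$. The cubes $Q_x$ with $x\in\Lambda$ lie in a cube $\Lambda^+$ of side $3\lceil\sqrt t\rceil$. Define
\[
Y_s=\frac{\one\{|\zeta_s|(\Lambda^+)\le N_*\}}{N_*r^d}\sum_{x\in\Lambda}\#\{\text{particles in $Q_x$ at time $s$ that die by time $s+r^2$}\}.
\]
Then $0\le Y_s\le1$, and $Y_s$ is $\F_{s+r^2}$-measurable. A particle contributes at most $1/N_*$ to $Y_s$, and only during the $r^2$ units of time before its death. So \eqref{eq:big} gives $\int_IY_s\,ds\le r^2$.

Let $\hat Y_s=\E[Y_s\mid\F_s]$. Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\E[e^{\hat Y_s/2-Y_s}\mid\F_s]\le1$. Multiply these bounds over $s\in(u+r^2\Z)\cap I$, and then average over $u\in[0,r^2)$ using Jensen's inequality. This yields
\[
\E\exp\Big(r^{-2}\int_I\big(\hat Y_s/2-Y_s\big)\,ds\Big)\le1.
\]
So it is likely that $\int_I(\hat Y_s/2-Y_s)\,ds\le r^2L^4$, and hence $\int_I\hat Y_s\,ds\lesssim r^2L^4$. By \eqref{eq:big}, the indicator in $Y_s$ equals one throughout $I$. Lemma \ref{lem:coexist} now gives
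\[
\frac1{t|\Lambda|}\int_I\sum_{x\in\Lambda}r^{-d}k_s(x)\,ds\lesssim\frac{r^2L^4}{t}D+\beta(r^2)\lesssim\frac{L^6}{K^2}D+\frac{LK^2}t .
\]
We have $K\ge L^{d+6}$ and $\Theta\ge L^{d+1}K^3$. Combining the last display with \eqref{eq:pde} and \eqref{eq:min},
\begin{equation}\label{eq:avg}
\int_I\sum_{x\in\Lambda}|E_s(x)|\,ds\lesssim\frac{Dt|\Lambda|}K .
\end{equation}

\medskip\noindent\emph{Step 4: the potential stays small.}
By (iii) and \eqref{eq:noise},
\[
|v_t|\le m:=C_2(j+1)\Theta/L^2+C\Theta/K.
\]
As $|\partial_sv|\lesssim D$, it follows that $|v|\lesssim\Theta$ on $I$ when $T$ is large.

Let $\chi$ be a $[0,1]$-valued cutoff, supported in the region where our bounds hold, that falls from $1$ to $0$ linearly over distance $T^2$. Then $|\Delta(\chi v)-\chi\Delta v|\lesssim\Theta/T^2\le D/K$. So $\chi v$ satisfies \eqref{eq:pde} and \eqref{eq:avg} on all of $\Z^d$, with a modified error term. Since $L^dK^{-1/2}=L^{-2}$, Lemma \ref{lem:max} gives $|v_s|\le m+C\Theta/L^2$ where $\chi=1$. Using \eqref{eq:noise} again,
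\[
|P_\tau U_s|\le C_2(j+1)\Theta/L^2+C\Theta/L^2\qquad(s\le2t).
\]
The constant $C$ does not depend on $C_2$, so we may take $C_2\ge C$. Smoothing further does not increase the supremum, and $\tau$ is nondecreasing in $j$. This advances (iii).

\medskip\noindent\emph{Step 5: back to the density.}
Since $j\lesssim L$, Step 4 gives $|P_\tau U_s|\lesssim\Theta/L$ for $s\le2t$. By \eqref{eq:K3}, $\|\Delta p_{2t-\tau}\|_1\lesssim1/t$. Together with \eqref{eq:potential} and \eqref{eq:noise}, this gives
\[
|P_{2t}\zeta_s|\lesssim\frac{\Theta}{Lt}\qquad(s\le2t).
\]
Here we use that the rates differ. We have
\[
\Phi(\zeta)=\lambda\zeta+(1-\lambda)a=\zeta+(1-\lambda)b .
\]
Apply $P_{2t}$ and integrate over $[0,2t]$. The terms involving $\Phi(\zeta)$ and $\zeta$ are $O(\Theta/L)$, so $\int_0^{2t}P_{2t}|\zeta_s|\,ds\lesssim\Theta/L$. By \eqref{eq:K2}, each cube $Q$ of side $\lceil\sqrt{2t}\rceil$ therefore satisfies
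\begin{equation}\label{eq:integrated}
\int_0^{2t}|\zeta_s|(Q)\,ds\lesssim t^{d/2}\Theta/L .
\end{equation}

Fix such a cube $Q$. For $s\le t$, let $\mu_s$ be the conditional mean, given $\F_s$, of the number of particles alive at time $s$ whose putative trajectories are in $Q$ at time $2t$. By Lemma \ref{lem:free}(a), $\E\exp(|\zeta_{2t}|(Q)-2\mu_s)\le1$. Average over $s\in[0,t]$ using Jensen's inequality. It is then likely that
\[
|\zeta_{2t}|(Q)\le\frac2t\int_0^t\mu_s\,ds+L^4\lesssim t^{d/2-1}\Theta/L ,
\]
where the second inequality follows from \eqref{eq:K1} and \eqref{eq:integrated}. For large $T$, the factor $1/L$ beats the implied constant. This proves $\mathsf C(2t)$ and completes the induction.

\medskip
Finally, take $t=t_j\in(T/2,T]$ and a cube $Q$ of side $\lceil\sqrt t\rceil$ containing the origin. Comparison with independent walks gives $\E[(|\zeta_t|(Q))^2]\lesssim T^d$. By the Cauchy--Schwarz inequality, the exceptional event contributes negligibly to $\E|\zeta_t|(Q)$. Thus
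\[
\rho_T\le\rho_t\lesssim\Theta/T=K^7L^{4/c_0}T^{-\theta}.\qedhere
\]
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Let $t$ be large, write $g=g(t)$, and set $m=\lceil(\kappa t/g^2)^{1/d}\rceil$, where $\kappa$ is a large constant to be chosen. Restrict $\zeta_0$ to a large cube $B$, so that the process is a Markov chain with finitely many particles. The expected number of particles at time $t$, divided by $|B|$, tends to $\rho_t$ as $B$ increases to $\Z^d$.

We couple two copies $\zeta,\zeta'$ with the same initial state. At each site, pair as many particles of $\zeta$ as possible with particles of $\zeta'$ of the same type. Paired particles jump together, and unpaired particles jump alone. We make one exception at each $x\in m\Z^d$. The first pair to jump from $x$ during $[0,1]$ is split, with one particle going to $x+e_x$ and the other to $x-e_x$. Here the $e_x$ are independent uniform unit vectors. Both copies have the correct law.

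Regard $\zeta'-\zeta$ as a collection of signed \emph{tracers}, one for each unpaired particle. A split at $x$ creates two \emph{twin} tracers of opposite signs, and we say that they are born at $x$. Each tracer jumps to a uniform neighbor at a predictable rate in $\{\lambda_A,\lambda_B\}$, and no two tracers jump simultaneously. A tracer is cancelled only when it meets an uncancelled tracer of the opposite sign. After cancellation, we extend its path by an independent walk of rate $\lambda_A$.

We may read the successive differences of the twins born at $x$ from a discrete simple random walk $S^x$ started at $2e_x$. These walks are independent for different $x$. The birth at $x$ is decided before $S^x$ is used, so it is independent of $S^x$.

Fix $x\in m\Z^d$ far from the complement of $B$. Let $\mathcal G$ be the event that both of the following hold.
\begin{itemize}
\item Each tracer born at a site $y$ with $|y-x|\le4t$ stays within $m/4$ of $y$ until time $m$.
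\item Each tracer born at any site $y$ stays within $\max(t,|y-x|)/4$ of $y$ until time $t$.
\end{itemize}
The coordinates of a tracer are martingales with unit jumps and bounded jump rates. Hence $\P(\mathcal G^c)\lesssim t^de^{-cm}$, which is $o(1/g)$.

Since $\rho_0>0$, the probability that some particle of $\zeta$ jumps from $x$ during $[0,1]$ is bounded below. On $\mathcal G$, no tracer born elsewhere is present at $x$ during this time. So twins are born at $x$ with probability at least $c$. They make at most $Ct$ jumps by time $t$, except with probability $e^{-ct}$. By \eqref{eq:K4},
\begin{equation}\label{eq:twins}
\P(\text{twins are born at $x$ and do not meet by time $t$})\ge c/g .
\end{equation}
Let $F_y$ be the event that twins are born at $y$ and do not meet by time $m$. Twins make at least $cm$ jumps by that time, except with probability $e^{-cm}$, and $g(m)\asymp g$. The independence of $S^x$ and $S^y$ and \eqref{eq:K4} give
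\begin{equation}\label{eq:pairs}
\P(F_x\cap F_y)\lesssim g^{-2}\qquad(y\ne x).
\end{equation}

Suppose that $\mathcal G$ and the event in \eqref{eq:twins} occur, but a tracer born at $x$ is cancelled by time $t$. It must then meet, after time $m$, an uncancelled tracer born at some $y\ne x$ with $|y-x|\le t$. Before time $m$, that tracer met no tracer other than its twin. Since it is still uncancelled, $F_y$ occurs.

At time $m$, the difference $z$ of these two tracers satisfies $|z|\ge|y-x|/2$. Afterwards it evolves as a simple random walk run on a clock of bounded speed. By the Markov property and \eqref{eq:K4}, such a walk hits $0$ by time $t$ with probability at most $Cg^{-1}\int_0^{Ct}p_u(z)\,du$. Also, \eqref{eq:K1} gives
\[
\sum_{y\in m\Z^d\setminus\{x\}}\ \sup_{|z|\ge|y-x|/2}p_u(z)\lesssim m^{-d}\qquad\text{for all }u\ge0.
\]
Together with \eqref{eq:twins} and \eqref{eq:pairs}, this shows that two uncancelled twins born at $x$ are present at time $t$ with probability at least
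\[
\frac cg-\frac{Ct}{g^3m^d}-o(1/g)\ge\frac{c-C/\kappa-o(1)}g .
\]
For large $t$, the constants here do not depend on $\kappa$. Choose $\kappa=2C/c$. The number of uncancelled tracers is at most the total number of particles in the two copies. Summing over $x$ and letting $B$ increase to $\Z^d$ gives
\[
\rho_t\gtrsim\frac1{m^dg}\gtrsim\frac gt=\beta(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Apply Lemma \ref{lem:mart} with the time-independent function $f=p_t$, and condition on $\zeta_0$. Since $\|\Delta p_t\|_1\lesssim1/t$,
\[
\sigma_t\le\rho_t+CV_t/t\lesssim V_t/t .
\]
Thus $V_t\ge ct^{1-\theta}$ for large $t$. On the other hand, Theorem \ref{thm:unequal} gives $V_t\lesssim t^{1-\theta}(\log t)^C$. So for $t'=t(\log t)^{C'}$ with $C'$ large, we have $V_{t'}\ge2V_t$. By monotonicity,
\[
\rho_t\ge\frac{V_{t'}-V_t}{t'}\ge\frac{V_{t'}}{2t'}\gtrsim(t')^{-\theta}.\qedhere
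\]
\end{proof}

\subsection{Geminate pairs and neutral crystals}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For geminate pairs, let $\epsilon_x$ indicate that $x$ is selected. Then
\[
P_u\zeta_0(0)=\sum_x\epsilon_x\big(p_u(x)-p_u(x+e_x)\big).
\]
The terms are independent, and the sum has mean zero. By \eqref{eq:K3}, the squares of the suprema of the terms sum to $O(u^{-1-d/2})$. Hoeffding's inequality shows that $\zeta_0$ is $(d+2)/4$-neutral, and $(d+2)/4\ge1$. For a neutral crystal, $\|P_u\zeta_0\|_\infty$ decays exponentially.

In both cases $\zeta_0$ is $1$-neutral, and $\sigma_t\lesssim1/t\lesssim\beta(t)$. Apply Theorem \ref{thm:equal} with $s=C\beta$, Theorem \ref{thm:unequal} with $\theta=1$, and Theorem \ref{thm:lower}(a).
\end{proof}

\appendix
\section{Random walk estimates}

The following bounds are standard; see \cite[Chapters 2 and 4]{LL}. For all $u\ge0$ and $x\in\Z^d$,
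\begin{equation}\label{eq:K1}
p_u(x)\lesssim(1+u)^{-d/2}\exp\big(-|x|/\sqrt{1+u}\big).
\end{equation}
This follows from $p_u=p_{u/2}*p_{u/2}$, the on-diagonal bound, and the exponential Chebyshev inequality. For each $R\ge1$, the local central limit theorem gives $c_R>0$ such that
\begin{equation}\label{eq:K2}
p_u(x)\ge c_Ru^{-d/2}\qquad\text{if }u\ge1/R\text{ and }|x|\le R\sqrt u .
\end{equation}
The derivatives of the kernel satisfy
\begin{equation}\label{eq:K3}
\|\nabla p_u\|_\infty\lesssim(1+u)^{-(d+1)/2},\quad
\sum_x\Gamma p_u(x)\lesssim(1+u)^{-1-d/2},\quad
\|\Delta p_u\|_1\lesssim(1+u)^{-1}.
\end{equation}
The first two bounds follow by Fourier inversion. For the third, note that $p_u$ is a product of unimodal one-dimensional kernels, so each first difference has $\ell^1$ norm $O((1+u)^{-1/2})$. Then put one difference on each factor of $p_{u/2}*p_{u/2}$.

Finally, let $S$ be a discrete simple random walk started at a fixed nonzero site. For $t\ge1$,
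\begin{equation}\label{eq:K4}
\int_0^tp_u(0)\,du\asymp g(t),\qquad\P(S_n\ne0\text{ for all }n\le t)\asymp\frac1{g(t)} .
\end{equation}

\end{document}
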